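\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{What an observer sees in a chaotic map network with long delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of chaotic maps with delayed interactions can be viewed at a common
iteration time (the Simulator timeframe) or through the signals that reach one
of its elements (the Observer timeframe). Parravano showed numerically, on a ring,
that the two views differ. We determine the statistics in both timeframes, and in
all other shifted ones, for networks of smooth expanding maps with long delays.
For almost every initial condition, time averages are exponentially close to those
of an undelayed, acyclic network that unfolds the original one. The bound is
uniform in the number of elements. It holds for weak coupling, and for any
coupling strength if the forced map preserves the uniform measure. For generic
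delays the Simulator sees independent elements, the Observer sees a spanning
tree of interactions, and no timeframe displays more links. For logistic maps
with a state-dependent coupling efficiency, the slope of the mean-field return
map measures the weight of the links displayed.
\end{abstract}
\maketitle

Signals in physical and biological networks travel at finite speed, so no element
has access to the present state of the others. Coupled maps \cite{Kaneko} are the
simplest setting in which to work out the consequences, and delays are known to
change how they synchronize \cite{Marti,Atay}. Parravano \cite{Par} proposed to
replace the usual equal-time picture, the Simulator timeframe, by the retarded
picture available to one element, the Observer timeframe. In simulations of a ring
of logistic maps he found that patterns and return maps differ between the two, and
that the Observer's return map hardly changes as the delay per site runs over odd
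values. He argued that the Observer timeframe is the one that reflects the causal
structure of the network.

Several related facts are known. L\"ucken \emph{et al.} \cite{Lucken} showed that
shifting the clocks of the elements preserves the delay around each cycle, and that
the delays on a spanning tree can be removed in this way. This is an equivalence of
equations, and it does not give the statistics seen in any one timeframe.
A long delay can be represented as an extra spatial dimension
\cite{Arecchi,Giacomelli}, and delayed rings have been compared numerically with
open chains \cite{Sande}. The greatest common divisor of the loop lengths predicts
which elements can be synchronized or correlated \cite{Kanter,Jimenez}. The
work closest to ours is that of Ferretti Manffra, Just and Kantz \cite{Manffra},
who found by low-order perturbation theory and numerics that the marginal density
of a single map with delayed feedback has a limit at large delay. Rigorous
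statistical theories exist for weakly coupled expanding maps without delay
\cite{Bunimovich,Bricmont,Keller}. They do not apply directly here, because a delayed
network is not expanding on its space of histories, whose dimension grows with the
delay.

In this paper we prove that the long-delay limit exists, identify it, and bound the
error. The result covers the joint statistics of any finite set of elements on any
network, and we use it to compare the timeframes. We work in the regime called
strong chaos \cite{Heiligenthal}, in which each element remains chaotic under the
forcing that it receives. We know of no earlier proof of such a limit law, even
for one map with delayed feedback.

Consider $N$ elements with states $\theta^i$ on the circle $\mathbb R/\mathbb Z$.
Each emits a signal $x^i=G(\theta^i)\in[-1,1]$ and evolves according to
\begin{equation}
\theta^i(t+1)=F\big(\theta^i(t),\Phi^i(t)\big),\qquad
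\Phi^i(t)=\sum_{e:\,j\to i}\eta_e\,x^j(t-\tau_e).
\label{model}
\end{equation}
The sum in the coupling field $\Phi^i$ runs over the links entering $i$. Their
weights are nonzero and satisfy $\sum|\eta_e|\le1$. At most $D$ links enter, and at
most $D$ leave, any element. The functions $F(\theta,u)$ and $G$ are smooth, their
derivatives of orders one to three are bounded by $K\ge2$, and
$\partial_\theta F\ge\lambda>1$. The coupling strength is measured by
$\kappa=\max_{k\le2}\sup|\partial_\theta^k\partial_uF|$. We assume one of two
conditions:
\begin{itemize}
\item[(W)] $\kappa\le\kappa_0$, where $\kappa_0>0$ is fixed below and depends only
on $\lambda$ and $K$;
\item[(U)] every map $F(\cdot,u)$ preserves the uniform measure.
\end{itemize}
Condition (U) holds, for example, for $F=2\theta+\epsilon u$ with any real $\epsilon$.

An example of (W) is the network of logistic maps $f(x)=1-2x^2$ given by
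\begin{equation}
x^i(t+1)=(1-\epsilon^i)f(x^i(t))+\epsilon^i\Phi^i(t),\qquad
\epsilon^i=\epsilon\,[1-f(x^i(t))^2],
\label{logistic}
\end{equation}
with $\epsilon$ small. This is the model of Ref.~\cite{Par}, except that the efficiency
$\epsilon^i$ vanishes when $f=\pm1$. To bring it to the form (\ref{model}), take
$G(\theta)=-\cos2\pi\theta$, so that $f\circ G(\theta)=G(2\theta)$. Put
$F(\theta,u)=\chi(2\theta,u)$, where
\[
\pi\chi(\theta,u)=\arg(\cos\pi\theta+\mathrm iR\sin\pi\theta),\qquad
R^2=\frac{1+\epsilon(1-y)(u-y)}{1-\epsilon(1+y)(u-y)},\qquad y=G(\theta),\quad R>0.
\]
Since $(1+y)/(1-y)=\tan^2\pi\theta$, we have $G(\chi)=y+\epsilon(1-y^2)(u-y)$, which
gives (\ref{logistic}). The map $F$ is smooth in $(\theta,u,\epsilon)$ for
$|\epsilon|<1/4$, and it equals $2\theta$ at $\epsilon=0$. Hence $\kappa=O(\epsilon)$.

We write the delays as $\tau_e=d_e\cdot m$. Here $m=(m_1,\dots,m_r)$ is a list of
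positive integer base delays, and each $d_e\in\mathbb Z^r$ is nonzero with
nonnegative entries. For a ring, $r=1$, $m$ is the delay per site, and $d_e$ is the
length of the link. At the other extreme, we call the delays \emph{independent} if
there are no self-links or parallel links, each $d_e$ is a coordinate vector, and
links joining different pairs of elements use different coordinate vectors.

A \emph{timeframe} assigns a label $a_i\in\mathbb Z^r$ to each element and displays
$\theta^i(t-a_i\cdot m)$ at time $t$. A link $e:j\to i$ is \emph{instantaneous} in this
timeframe if $a_j=a_i+d_e$. The Simulator timeframe has all $a_i=0$ and no
instantaneous link. For an observer $o$ that every element can reach, choose a tree
of fastest paths to $o$. The Observer timeframe takes $a_i$ to be the sum of the
$d_e$ along the tree path from $i$ to $o$, so that $a_i\cdot m$ is the travel time.

All timeframes are parts of one larger object, which we call the \emph{unfolded
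network}. Its sites are the pairs $p=(i,a)$ with $a\in\mathbb Z^r$. Each link
$e:j\to i$ gives a link $(j,a+d_e)\to(i,a)$ of weight $\eta_e$ for every $a$.
This network has no directed cycles, and its dynamics has no delays:
\begin{equation}
\Theta^p(s+1)=F\big(\Theta^p(s),\Phi^p(s)\big),\qquad
\Phi^p(s)=\sum_{e:\,q\to p}\eta_e\,G(\Theta^q(s)).
\label{unfold}
\end{equation}
If $\theta$ solves (\ref{model}), then $\Theta^{(i,a)}(s)=\theta^i(t+s-a\cdot m)$
solves (\ref{unfold}) wherever these times are nonnegative. This is a network
version of the space-time representation of Refs.~\cite{Arecchi,Giacomelli}. It
produces only very special solutions of (\ref{unfold}), since different sites are
time shifts of one another. Our task is to show that they nevertheless have
almost the same statistics as typical solutions.

An \emph{observable} is a smooth function $\varphi$ of the variables $\Theta^p(s)$, with
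$p$ in a finite set $S$ and $0\le s\le L$. We put
$[\varphi]=\sum_{p,s}\sup|\partial\varphi/\partial\Theta^p(s)|$, and write $\varphi(t)$ for
its value at $\Theta^{(i,a)}(s)=\theta^i(t+s-a\cdot m)$. We say that $m$
\emph{resolves $S$ to depth $g$} if all $\tau_e\ge g$, and if $|(a-a')\cdot m|\ge g$ for
any two distinct labels of sites that reach $S$ through at most $g$ links. When $r=1$
this holds with $g=m$ for every $S$. For general $r$ and fixed $S$, one can take
$g\to\infty$ along any sequence with $|a\cdot m|\to\infty$ for all $a\ne0$. Such a
sequence arises when the $m_b$ are the rounded travel times over rationally
independent lengths and the signal speed tends to zero.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (W) or (U).}

\emph{(i) Start (\ref{unfold}) from independent uniform states. The law of
$(\Theta^p(n+s))_{p,\,s\ge0}$ converges as $n\to\infty$ to a stationary law
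$\langle\cdot\rangle$. It does not depend on $m$, it is invariant under translations of
the labels, and under it different connected components of the unfolded network are
independent.}

\emph{(ii) Let $m$ resolve $S$ to depth $g$. For every history $(\theta(t))_{t<0}$ and
almost every $\theta(0)$,}
\begin{equation}
\limsup_{T\to\infty}\Big|\frac1T\sum_{t=t_*}^{t_*+T-1}\varphi(t)-\langle\varphi\rangle\Big|
\le C\,|S|\,[\varphi]\,e^{-cg},
\label{main}
\end{equation}
\emph{where $t_*$ is any time from which $\varphi(t)$ is defined. The constant $c>0$
depends only on $\lambda,K,D$, and $C$ only on these and $L$.}
\medskip

Part (i) is in the spirit of the undelayed theory \cite{Bunimovich,Bricmont,Keller}.
The main result is part (ii). Its exponential order cannot be improved. For the
uncoupled map $F=2\theta$, the observable
$\varphi(t)=\cos2\pi[\theta(t)-2^m\theta(t-m)]$ is identically $1$, whereas
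$\langle\varphi\rangle=0$ and $[\varphi]=2\pi(1+2^m)$.

By Theorem 1, a timeframe is a choice of $N$ sites $(i,a_i)$ in the unfolded network.
The next two statements describe what this choice reveals. They refer to the law
$\langle\cdot\rangle$, and therefore hold for time averages up to the error
(\ref{main}).

\medskip\noindent\textbf{Theorem 2.} \emph{Assume (W) or (U), and let the delays be
independent. In the Simulator timeframe the $N$ elements are mutually independent
processes. No timeframe has more than $N-1$ instantaneous links, and every Observer
timeframe has exactly $N-1$. If $F=2\theta+\epsilon u$ and $G$ is not constant, then for
all real $\epsilon$ outside a discrete set the two ends of every instantaneous link are
dependent.}
\medskip

Thus the same trajectory, even at strong coupling, looks like $N$ unrelated chaotic
signals to the Simulator and like a connected system to the Observer.
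For logistic maps the difference appears in the return map of the spatial mean
$\bar x(t)=N^{-1}\sum_ix^i(t-a_i\cdot m)$, the quantity plotted in Ref.~\cite{Par}.
Let $\eta_{ji}^*$ be the total weight of the instantaneous links from $j$ to $i$, and let
$w=N^{-1}\sum_{i,j}\eta^*_{ji}$.

\medskip\noindent\textbf{Theorem 3.} \emph{For the network (\ref{logistic}), in any
timeframe and for $i\ne j$,}
\begin{align}
\mathrm{Cov}\big(x^i(t+1-a_i\cdot m),\,x^j(t-a_j\cdot m)\big)
&=\frac\epsilon4\,\eta^*_{ji}+O(\epsilon^2),\label{pair}\\
\frac{\mathrm{Cov}(\bar x(t+1),\bar x(t))}{\mathrm{Var}\,\bar x(t)}
&=-\frac\epsilon2\,(1-w)+O(\epsilon^2).\label{slope}
\end{align}
\emph{The constants and the admissible range of $\epsilon$ depend only on $D$.}
\medskip

As an example, take the ring of Ref.~\cite{Par} with $N$ even. Each element is linked
to those at distance $l=1,\dots,N_v\le N/2$ on either side, with delay $ml$ and weight
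$\eta_l=l^{-\alpha}/(2\sum_{l'}l'^{-\alpha})$. Links of the unfolded network preserve the
parity of $i+a$. In the Simulator timeframe the even and the odd elements are therefore
independent, a sublattice structure of the kind described in Ref.~\cite{Kanter}, and
$w=0$. In the Observer timeframe $a_i$ is the distance to the observer, and all elements
lie in one component. A link is then instantaneous exactly when it points towards the
observer along one of the two half rings. There are $N+2-2l$ such links of length $l$, so
\[
w_{\rm Obs}=\frac12-\frac{\bar l-1}{N},\qquad
\bar l=\frac{\sum_l l^{1-\alpha}}{\sum_l l^{-\alpha}}.
\]
Two opposite links cannot both be instantaneous, so $w\le1/2$ in every timeframe. The
Observer attains this bound for $N_v=1$ and approaches it when $\bar l\ll N$. For the
geometry $N=60$, $N_v=30$, $\alpha=1$ of Ref.~\cite{Par}, $w_{\rm Obs}\approx0.39$. To first
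order the slope (\ref{slope}) is then $-0.5\,\epsilon$ for the Simulator and about
$-0.30\,\epsilon$ for the Observer. At finite $m$ both values change by $O(Ne^{-cm})$.

We now turn to the proofs, in which $C$ denotes constants that may change from line to
line. We begin with a single element driven by a prescribed field,
$\theta(s+1)=F(\theta(s),u(s))$. Let $\mathcal L_s$ be the transfer operator of
$F(\cdot,u(s))$, and let $h_s=\mathcal L_{s-1}\cdots\mathcal L_01$ be the density of
$\theta(s)$ when $\theta(0)$ is uniform. Part (a) of the following lemma is the standard
loss of memory for compositions of expanding maps (compare Ref.~\cite{Ott}).

\medskip\noindent\textbf{Lemma 1.} \emph{There are $C$ and $\gamma<1$, depending only on
$\lambda$ and $K$, such that the following hold for every field $u$.}

\emph{(a) $h_s\ge1/C$ and $\|h_s\|_{C^2}\le C$. If $\int\zeta=0$, then
$\|\mathcal L_{s+n-1}\cdots\mathcal L_s\zeta\|_{C^1}\le C\gamma^n\|\zeta\|_{C^1}$.}

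\emph{(b) Let $\psi(\theta(0),\dots,\theta(H))$ be smooth, with
$|\partial\psi/\partial\theta(s)|\le\ell_s$, and evaluate it along the orbit. If
$\int\zeta=0$, then}
\begin{equation}
\Big|\int\psi\,\zeta(\theta(0))\,d\theta(0)\Big|\le C\|\zeta\|_{C^1}\sum_s\ell_s\gamma^s .
\label{forget}
\end{equation}

\emph{(c) For the same $\psi$,}
\begin{equation}
\Big|\frac{\partial}{\partial u(s)}\int\psi\,d\theta(0)\Big|
\le C\kappa\sum_{s'}\ell_{s'}\gamma^{|s-s'|}.
\label{response}
\end{equation}

\noindent\emph{Proof.} (a) Primes denote derivatives in $\theta$. We have
$(\mathcal Lh)'=\mathcal L(h'/F'-hF''/F'^2)$. Choose $b\ge2$ with $b/\lambda+K\le b-1$, and
call a probability density regular if $|h'|\le bh$. Regular densities lie between $e^{-b}$
and $e^b$, and their images satisfy $|(\mathcal Lh)'|\le(b-1)\mathcal Lh$. A second
differentiation shows that $|h''|\le b_2h$ implies
$|(\mathcal Lh)''|\le(b_2/\lambda^2+C)\mathcal Lh$ for regular $h$. Taking $b_2$ large gives
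the bounds on $h_s$.

With $\nu=e^{-b}/b$ we have $\mathcal Lh-\nu\ge(1-1/b)\mathcal Lh$. Hence
$\mathcal Lh=\nu+(1-\nu)\tilde h$ with $\tilde h$ regular. After $n$ steps, the difference
of two regular densities is therefore $(1-\nu)^n$ times another such difference. Apply this
to $1+\zeta/(2\|\zeta\|_{C^1})$ and $1$.

(b) Set the arguments of $\psi$ to zero one at a time, starting with $\theta(0)$. This gives
$\psi=\mathrm{const}+\sum_s\psi_s$, where $|\psi_s|\le\ell_s$ and $\psi_s$ depends only on
$\theta(s),\dots,\theta(H)$. Along the orbit $\psi_s$ is a function of $\theta(s)$, so
$\int\psi_s\zeta=\int\psi_s\,\mathcal L_{s-1}\cdots\mathcal L_0\zeta$. Now use (a).

(c) Let $\theta(0)$ be uniform. Read backwards in time, the orbit is a Markov chain, with
\[
E[\phi(\theta(s-n))\,|\,\theta(s)=y]
=\frac{\mathcal L_{s-1}\cdots\mathcal L_{s-n}(h_{s-n}\phi)(y)}{h_s(y)} .
\]
Subtract $\int h_{s-n}\phi$ from $\phi$ and use (a). The $y$-derivative of this expression
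is then at most $C\gamma^n\sup|\phi'|$. Fix $n_0$ with $C\gamma^{n_0}\le1/2$. By Kantorovich
duality, the backward chains from $y$ and $\tilde y$ can be coupled so that their mean
distance halves in each block of $n_0$ steps. A final incomplete block costs a factor $C$.
The states inside a block are forward images of its earliest state, which costs a factor
$K^{n_0}$. After increasing $\gamma<1$, the mean distance at time $s'\le s$ is thus at most
$C\gamma^{s-s'}|y-\tilde y|$. It follows that
$A(y,Z)=E[\psi(\theta(0),\dots,\theta(s),Z)\,|\,\theta(s)=y]$ satisfies
\[
|\partial_yA|\le C\sum_{s'\le s}\ell_{s'}\gamma^{s-s'},\qquad
|\partial A/\partial Z_{s'}|\le\ell_{s'}\quad(s'>s).
\]
Now $\int\psi\,d\theta(0)=\int A(y,Z)h_s(y)\,dy$ with $Z=(\theta(s+1),\dots,\theta(H))$.
Neither $A$ nor $h_s$ depends on $u(s)$, while $Z$ depends on $y$ and $u(s)$ only through
$F(y,u(s))$. Hence $\partial_{u(s)}Z=v\,\partial_yZ$ with $v=\partial_uF/\partial_\theta F$.
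Integration by parts gives
\[
\frac{\partial}{\partial u(s)}\int\psi\,d\theta(0)
=-\int A\,(vh_s)'\,dy-\int v\,(\partial_yA)\,h_s\,dy .
\]
The function $(vh_s)'$ has zero mean and $C^1$ norm at most $C\kappa$. Bound the first term
by (b), started at time $s$, and the second term directly. \hfill$\square$
\medskip

Next we show that in the delayed network one element can be displaced while the distant
past stays almost fixed. This is a form of the distortion estimate along unstable
directions \cite{Pesin}, made uniform in $N$ and in the delays. Fix the history at negative
times and regard the trajectory as a function of $z=\theta(0)$. Put
$M_t=\partial\theta(t)/\partial z$ and $\mu=(1+\lambda)/2$.

\medskip\noindent\textbf{Lemma 2.} \emph{There are $g_0$ and $C$, depending only on
$\lambda,K,D$, such that if all $\tau_e\ge g\ge g_0$, then every $M_t$ with $t\ge0$ is
invertible. Let $\xi=\xi^i_t$ be the vector field on the torus of initial states given by
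the $i$th column of $M_t^{-1}$. Acting as a derivative, it satisfies}
\begin{equation}
\xi\theta^j(t)=\delta_{ij},\qquad
\sum_j|\xi\theta^j(s)|\le\mu^{s-t}\quad(s\le t),\qquad|\mathrm{div}\,\xi|\le C.
\label{field}
\end{equation}

\noindent\emph{Proof.} Let $\|\cdot\|$ be the larger of the maximal absolute row sum and the
maximal absolute column sum. Let $|\cdot|_1$ be the sum of the absolute values of all
entries. Then $|AB|_1$, $|BA|_1$ and $|\mathrm{tr}\,AB|$ are all at most $\|A\|\,|B|_1$.
Differentiating (\ref{model}) gives
\[
M_{s+1}=\Lambda_sM_s+\sum_{g\le\tau\le s}B_s^\tau M_{s-\tau}.
\]
Here $\Lambda_s$ is diagonal with entries at least $\lambda$. The matrix $B^\tau_s$ collects
the links of delay $\tau$, and $\|B_s^\tau\|\le K^2D$. We claim that $M_{s+1}=V_sM_s$, where
$Q_s=V_s^{-1}$ exists and $\|Q_s\|\le1/\mu$. If this holds before time $s$, then
\begin{equation}
V_s=\Lambda_s+\sum_{g\le\tau\le s}B^\tau_s\,Q_{s-\tau}\cdots Q_{s-1}.
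\label{V}
\end{equation}
The sum has norm at most $K^2D\sum_{\tau\ge g}\mu^{-\tau}\le\lambda-\mu$ for large $g_0$, which
proves the claim. Since $M_sM_t^{-1}=Q_s\cdots Q_{t-1}$ for $0\le s\le t$, the first two
assertions in (\ref{field}) follow.

For $s<t$ these give $\sum_j|\xi\Phi^j(s)|\le KD\sum_{\tau\ge g}\mu^{s-\tau-t}\le C\mu^{s-t}$.
Hence $|\xi\Lambda_s|_1$ and $|\xi B^\tau_s|_1$ are at most $C\mu^{s-t}$. Put
$\omega_s=|\xi V_s|_1$, so that $|\xi Q_s|_1\le\omega_s$. Differentiating (\ref{V}),
\[
\omega_s\le C_1\mu^{s-t}+C_2\,\mu^{-g}\sum_{s'<s}\omega_{s'} .
\]
If $2C_2\mu^{-g_0}\le\mu-1$, induction gives $\omega_s\le2C_1\mu^{s-t}$. Finally, $\xi$ is
constant in the local coordinates $\theta(t)$. Therefore
$\mathrm{div}\,\xi=-\xi\ln|\det M_t|=-\sum_{s<t}\mathrm{tr}(Q_s\,\xi V_s)$, which is bounded.
\hfill$\square$
\medskip

\noindent\emph{Proof of Theorem 1.} The method is to integrate out the sites of the unfolded
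network one at a time. We keep track of derivatives as in Dobrushin's method \cite{Dobrushin}.

Let $\varphi_n$ be $\varphi$ shifted to the times $n\le s\le H=n+L$. Let $S_H$ be the set of
sites that reach $S$ through at most $H$ links, so that $|S_H|\le|S|(D+1)^H$. For a site $p$
that needs $k$ links to reach $S$, we keep the variables $\Theta^p(s)$ with $0\le s\le H-k$.
Order $S_H$ by increasing $a\cdot m$, breaking ties arbitrarily. Then every site comes before
the sites that feed it.

Start with $\psi=\varphi_n$, and let $p$ be the first site not yet removed. Write
$y=\Theta^p(0)$, and let $Y$ denote the kept variables of all later sites. Using
(\ref{unfold}) for the site $p$ alone, express $\psi$ as a function $\hat\psi(y,Y)$. Then
replace $\psi$ by
\[
\psi^-(Y)=\int\hat\psi(y,Y)\,dy .
\]
When all sites have been removed, what remains is $E_0\varphi_n$, the expectation of
$\varphi_n$ for independent uniform initial states.

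Put $\ell(q,s)=\sup|\partial\psi/\partial\Theta^q(s)|$ for the current $\psi$. Let
$\mathcal E_p=\sum_s\ell(p,s)\gamma^s$, evaluated just before $p$ is removed. We claim that
\begin{equation}
[\psi]\le C[\varphi]\ \text{ at every stage},\qquad
\sum_p\mathcal E_p\le C\gamma^{n/2}[\varphi].
\label{mass}
\end{equation}
For positive weights $\pi_s$, call $\sum_s\pi_s\ell(q,s)$ the mass of the site $q$. Suppose
that removing $p$ adds at most half of the mass of $p$ to the other sites taken together. Then
the total mass never increases, and the masses of the sites at their removal sum to at most
twice the initial mass. It remains to choose weights with this property.

Under (W), Eq.~(\ref{response}) shows that each link $e:q\to p$ increases $\ell(q,s)$ by at most
\begin{equation}
C\kappa|\eta_e|\sum_{s'}\ell(p,s')\gamma^{|s-s'|}.
\label{transfer}
\end{equation}
Recall that $\sum_e|\eta_e|\le1$. We fix $\kappa_0$ so small that the required property holds both
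for $\pi_s=1$ and for $\pi_s=\gamma^{s/2}$. These two choices give the two parts of (\ref{mass}).

Under (U), the integration over $y$ can be started at time $n$ instead of time $0$. Hence $\psi$
never depends on times before $n$. Each link $e:q\to p$ increases $\ell(q,s)$, $s\ge n$, by at
most $|\eta_e|\sum_{s'>s}K^{s'-s+1}\ell(p,s')$. The required property holds for
$\pi_s=(K+2K^2)^{s-n}$, and the initial mass is at most $(K+2K^2)^L[\varphi]$. Since $\pi_s\ge1$
and $\gamma^s\le\gamma^n\pi_s$ for $s\ge n$, we again obtain (\ref{mass}).

To prove (i), start the unfolded network from independent uniform states at time $-1$. The
expectation of $\varphi_n$ is then $E_0\varphi_{n+1}$. When $p$ is removed, condition on the
initial states of all sites other than $p$ and its descendants. This fixes $Y$, and $y$ has the
density $\mathcal L_{-1}1$, which is bounded in $C^1$. By (\ref{forget}), the removal changes the
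expectation by at most $C\mathcal E_p$. Hence
$|E_0\varphi_{n+1}-E_0\varphi_n|\le C\gamma^{n/2}[\varphi]$. The limit therefore exists and is
stationary, and
\begin{equation}
|E_0\varphi_n-\langle\varphi\rangle|\le C\gamma^{n/2}[\varphi].
\label{conv}
\end{equation}
The other properties in (i) hold for each $n$ and pass to the limit.

To prove (ii) we may assume that $g$ is large, since otherwise (\ref{main}) holds by increasing
$C$. Take $n=\lfloor c_1g\rfloor$, with $0<c_1\le1/4$ so small that
$[(D+1)K^2]^{c_1}\le\mu^{1/4}$. For large $g$ we have $H\le g/2$. Substitute
$\Theta^{(i,a)}(s)=\theta^i(t-n+s-a\cdot m)$, so that $\varphi_n=\varphi(t)$. Choose $T_0$ such that
all the times that occur for $S_H$ lie within $T_0$ of $t$, and let $t\ge T_0$. Let $\rho(z)$ be a
smooth positive probability density satisfying
\begin{equation}
|\xi^i_{t'}\ln\rho|\le1\qquad\text{for all $i$ and all }t'\ge t-T_0 .
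\label{rho}
\end{equation}
We show that
\begin{equation}
\Big|\int\varphi(t)\,\rho\,dz-\langle\varphi\rangle\Big|\le\delta:=C|S|[\varphi]e^{-cg}.
\label{mean}
\end{equation}

Consider the removal of $p=(i,a)$. Put $t_1=t-n-a\cdot m$ and $\xi=\xi^i_{t_1}$, and let
$\Gamma_\sigma$ be the flow of $\xi$. Along this flow $y=\theta^i(t_1)$ moves with unit speed.
We check that $Y$ hardly moves. A later site with a label different from $a$ involves only times
up to $t_1-g+H\le t_1-g/2$, because $m$ resolves $S$. By (\ref{field}), its variables move with
speed at most $\mu^{-g/2}$. A later site $(j,a)$ has $\xi\theta^j(t_1)=0$. During the next $H$
steps its coupling field involves only times up to $t_1-g/2$, so its variables move with speed at
most $CK^H\mu^{-g/2}$.

Put $\Psi(y,Y)=\hat\psi(y,Y)-\psi^-(Y)$. On the true trajectory $\psi-\psi^-=\Psi$. By
(\ref{mass}), the Lipschitz constant of $\Psi$ in $Y$, for the maximum distance, is at most
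$CK^H[\varphi]$. Let $J_\sigma=(\rho\circ\Gamma_\sigma/\rho)\det D\Gamma_\sigma$. Then $J_0=1$, and
$|\partial_\sigma\ln J_\sigma|\le C$ by (\ref{field}) and (\ref{rho}). Fix a smooth probability
density $\omega(\sigma)$ supported in $[-1,1]$. Changing variables by $\Gamma_\sigma$ and averaging
over $\sigma$ gives
\[
\int\Psi\,\rho\,dz=\int\rho(z)\,dz\int\omega(\sigma)J_\sigma(z)\,
\Psi\big(y(z)+\sigma,\,Y(\Gamma_\sigma z)\big)\,d\sigma .
\]
Replacing $Y(\Gamma_\sigma z)$ by $Y(z)$ costs at most $CK^{2H}\mu^{-g/2}[\varphi]$. The inner
integral then becomes $\int\Psi(y,Y(z))\,\zeta_z(y)\,dy$, where $\zeta_z$ is the function $\omega J$
wrapped around the circle and $\|\zeta_z\|_{C^1}\le C$. Since $\Psi$ has zero mean in $y$, this equals
$\int\hat\psi\,(\zeta_z-\int\zeta_z)\,dy$. By (\ref{forget}) it is at most $C\mathcal E_p$ in absolute
value. Summing over $p$ and using (\ref{mass}) and (\ref{conv}), we bound the left side of
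(\ref{mean}) by
\[
C[\varphi]\Big(\gamma^{n/2}+|S|\,[(D+1)K^2]^H\mu^{-g/2}\Big).
\]
The choice of $n$ now gives (\ref{mean}).

It remains to pass to individual trajectories. Normalize $[\varphi]=1$ and
$\langle\varphi\rangle=0$, so that $|\varphi|\le1$. Let $t_k=t_0+k(2T_0+1)$ with $t_0\ge T_0$, and let
$\rho_k$ be proportional to $\exp[\beta\sum_{k'<k}\varphi(t_{k'})]$. By (\ref{field}),
$|\xi^i_{t'}\ln\rho_k|\le\beta/(\mu-1)$ for $t'\ge t_k-T_0$. So $\rho_k$ satisfies (\ref{rho}) at
$t=t_k$ when $0<\beta\le\min(1,\mu-1)$. From $e^{\beta\varphi}\le1+\beta\varphi+\beta^2$ and
(\ref{mean}), induction on $k$ gives
\[
\int\exp\Big[\beta\sum_{k'<k}\varphi(t_{k'})\Big]dz\le e^{k(\beta\delta+\beta^2)} .
\]
The set where $\sum_{k'<k}\varphi(t_{k'})>k(\delta+2\beta)$ therefore has measure at most
$e^{-k\beta^2}$. By the Borel--Cantelli lemma, the upper limit of the average along $(t_k)$ is at
most $\delta+2\beta$ almost everywhere. Let $\beta\to0$ along a sequence, repeat the argument for
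$-\varphi$, and average over the $2T_0+1$ residue classes of $t_0$. This proves (\ref{main}).
\hfill$\square$
\medskip

\noindent\emph{Proof of Theorem 2.} A path from $(i,0)$ to $(j,0)$ in the unfolded network, with
directions ignored, projects to a walk from $i$ to $j$ along which $\sum\pm d_e=0$. For independent
delays this walk must cross between each pair of elements an even number of times, which forces
$i=j$. The Simulator's sites thus lie in different components, and Theorem 1(i) makes them
independent.

Around a cycle of instantaneous links we would also have $\sum\pm d_e=0$. This is impossible for a
cycle through distinct pairs, and two opposite links cannot both be instantaneous. So the
instantaneous links form a forest, as in the counting of Ref.~\cite{Lucken}. In an Observer
timeframe they include the $N-1$ links of the tree.

Now let $F=2\theta+\epsilon u$. Because the unfolded network is acyclic and (U) holds, independent
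uniform states remain so under (\ref{unfold}). For a link $e:q\to p$ this gives
\[
E\big[e^{2\pi\mathrm i(\Theta^p(1)-2\Theta^p(0))}\,\big|\,\Theta^q(0)\big]
=e^{2\pi\mathrm i\epsilon\eta_eG(\Theta^q(0))}
\prod_{e'\ne e}\int e^{2\pi\mathrm i\epsilon\eta_{e'}G(\theta)}d\theta ,
\]
where $e'$ runs over the other links into $p$. Each integral is an entire function of $\epsilon$ and
equals $1$ at $\epsilon=0$, so its zeros are isolated. Away from these zeros and from $\epsilon=0$,
the conditional expectation is not constant. Hence $p$ and $q$ are dependent. \hfill$\square$
\medskip

\noindent\emph{Proof of Theorem 3.} Write $X^p=G(\Theta^p)$. Expanding the map that lifts
(\ref{logistic}) gives $\chi=\theta+\epsilon v+O(\epsilon^2)$, with $v'=u\cos2\pi\theta+\cos4\pi\theta$.
The transfer operator of $\theta\mapsto2\theta$ annihilates $\cos2\pi\theta$ and sends
$\cos4\pi\theta$ to $\cos2\pi\theta$. Therefore the densities
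\begin{equation}
\tilde h_s=1-\epsilon\big[(1+u(s-1))\cos2\pi\theta+\cos4\pi\theta\big]
\label{dens}
\end{equation}
satisfy $\|\mathcal L_s\tilde h_s-\tilde h_{s+1}\|_{C^1}=O(\epsilon^2)$, uniformly in the field. These
residuals have zero mean, so Lemma 1(a) gives
$\|h_s-\tilde h_s\|_{C^1}=O(\epsilon^2)+O(\gamma^s)$.

Start from independent uniform states, and condition on all sites other than $p$ and its
descendants. Then $\Theta^p(s)$ has the density $h_s$ with $u=\Phi^p$. Up to the same errors, the
conditional mean of $X^p(s)$ is $\frac\epsilon2[1+\Phi^p(s-1)]$. In the stationary limit we obtain,
for every $q\ne p$ that is not a descendant of $p$,
\begin{equation}
\mathrm{Cov}(X^p(s),X^q(s'))=\frac\epsilon2\,\mathrm{Cov}(\Phi^p(s-1),X^q(s'))+O(\epsilon^2).
\label{rec}
\end{equation}
Of two distinct sites, at least one is not a descendant of the other. So all covariances between
distinct sites are $O(\epsilon)$. At a single site, the orthogonality of the functions
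$G(2^k\theta)$ gives $\mathrm{Cov}(X^q(s),X^q(s+k))=\frac12\delta_{k0}+O(\epsilon)$ for $k=0,1,2$.
Inserting these estimates in (\ref{rec}) shows that $\mathrm{Cov}(X^p(1),X^q(0))$ is $\epsilon/4$
times the weight of the links $q\to p$, up to $O(\epsilon^2)$. If $q$ is a descendant of $p$, that
weight is zero, and (\ref{rec}) with $p$ and $q$ exchanged gives $O(\epsilon^2)$. This proves
(\ref{pair}).

We also need the first-order term at a single site. The coupling term
$\epsilon(1-f^2)(\Phi-f)$ in (\ref{logistic}) is even in $x$, so it contributes only $O(\epsilon^2)$
to $\mathrm{Cov}(X^p(1),X^p(0))$. Using (\ref{dens}) and $\langle X^p\rangle=O(\epsilon)$,
\begin{equation}
\mathrm{Cov}(X^p(1),X^p(0))
=\Big\langle\int\cos4\pi\theta\,\cos2\pi\theta\;\tilde h_0\,d\theta\Big\rangle+O(\epsilon^2)
=-\frac\epsilon4+O(\epsilon^2).
\label{self}
\end{equation}

To sum over pairs uniformly in $N$, we use the removal procedure once more. For independent
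uniform initial states, the successive functions $\psi$ are conditional expectations, so they form
a martingale. The increment at the removal of a site $p'$ is at most its mass
$\sum_s\ell(p',s)$. Let $W(q,p)$ be the sum of $|\eta_e|$ over the links $q\to p$. Its column sums are
at most $1$ and its row sums at most $D$. If we start from the observable $X^p(s)$, then by
(\ref{transfer}) the mass of $p'$ at its removal is at most
$2\pi\sum_{k\ge0}(C\epsilon)^kW^k(p',p)$, where we take $\epsilon>0$ for brevity. Carry out the
procedure for two such observables in the same order. Orthogonality of martingale increments
gives
\[
|\mathrm{Cov}(X^p(s),X^q(s'))|\le
4\pi^2\sum_{k,k'\ge0}(C\epsilon)^{k+k'}\sum_{p'}W^k(p',p)\,W^{k'}(p',q),
\]
and this passes to the stationary limit. If $q$ is neither equal nor adjacent to $p$, only terms
with $k+k'\ge2$ contribute. For $CD\epsilon\le1/2$, the sum of the right side over all such $q$ is
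therefore at most $4\pi^2\sum_{k\ge2}(k+1)(CD\epsilon)^k=O(\epsilon^2)$. Each site has at most $2D$
adjacent sites. With (\ref{pair}) and (\ref{self}) we conclude that
\[
N\,\mathrm{Cov}(\bar x(t+1),\bar x(t))=\frac\epsilon4(w-1)+O(\epsilon^2),\qquad
N\,\mathrm{Var}\,\bar x(t)=\frac12+O(\epsilon).
\]
Their ratio is (\ref{slope}). \hfill$\square$
\medskip

In summary, a network of expanding maps with long delays has, under (W) or (U), the statistics of
its undelayed unfolding up to an exponentially small error, and a timeframe is a selection of sites
in that unfolding. For independent delays the Simulator selects sites that do not communicate. The
Observer selects a connected tree, which is the largest set of links that any timeframe can
display. This gives a precise sense, valid for arbitrary topologies, in which the Observer
timeframe shows the causal interactions that the Simulator timeframe hides. The theorems have two
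limitations. At finite delay we confine all limit points of a time average to an exponentially
small interval, but we do not prove that the average converges. Moreover, the particular
simulations of Ref.~\cite{Par} use short delays and a constant efficiency, under which the logistic
map is not uniformly expanding, and they show nearly period-two motion. That regime lies outside
our hypotheses.

\end{document}
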